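\documentclass[twocolumn,aps,pra,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\nb}{\bar n}
\begin{document}

\title{Ultimate rate of quantum state mapping and entanglement distribution by $\Delta$-type atomic ensembles coupled to a two-level atom in a microwave cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast quantum information can be passed to optical radiation by $\Delta$-type atomic ensembles that share a microwave cavity with a two-level atom. We optimize over all operations on the microwave side and all time dependent passive linear optics, with classical communication between rounds of emission. For conversion coupling $J$, cavity loss rate $\kappa$ and mean cavity photon number $\nb$, the maximum is exactly $J\sqrt{\nb}\,[h(1+\zeta)-h(\zeta)]$ qubits per unit time, where $\zeta=\kappa\sqrt{\nb}/J$ and $h$ is the thermal entropy function. It equals $2J\sqrt{\nb}$ without loss and saturates at $J^2/(\kappa\ln2)$ at high energy. The optimal pulses contain one photon on average, whatever the cavity loss. A lossless cavity distributes Greenberger-Horne-Zeilinger states to any number of receivers at the full bipartite rate. If only the two-level atom is controlled, the same formula is asymptotically exact at weak excitation, and the rate never exceeds $1.87$ times the atom-cavity coupling.
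\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A network of superconducting processors needs interfaces between the microwave domain, where information is processed, and the optical domain, where it travels \cite{Lauk}. The coupling between these domains is weak, and a cryogenic cavity can hold only a limited energy. The designer of such a hybrid device therefore needs to know how many qubits per second a given coupling and a given energy can deliver.

In this paper we answer this question for the interface proposed by M\"ustecapl{\i}o\u{g}lu \cite{source}, in which ensembles with cyclic, $\Delta$-type transitions \cite{cyclic} share a microwave cavity with a two-level atom. That work described the adiabatic mapping of one atomic qubit onto an optical mode. For constant couplings and few excitations, it found numerically antibunching, about $1.5$ bits of mode entanglement, and three-mode W states. It pointed to time dependent couplings as a way to optimize the transfer, but did not carry out the optimization.

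Ensemble converters have since been developed in theory \cite{Williamson,Blum} and in experiment \cite{Rochman}. The closest result on their rate is that of Wang, Li and Jiang \cite{WLJ}. They computed the capacity per unit time of static, lossless chains of modes with couplings at most $J$, assuming unlimited signal energy and discarding the reflected signal. Their maximally flat designs give $2J/\ln2\approx2.9J$ for two modes and about $5J$ for long chains, and their optimality is supported by numerical evidence. Finite signal durations \cite{Gandotra} and added noise \cite{Urmey} have been treated for given channels. Schemes with optical squeezing or pair creation \cite{Zhong,Shi} need resources that the interface of Ref.~\cite{source} does not have.

Two other lines of work bear on the problem. Entangling rates under fast local control have been studied for bounded interactions \cite{Dur,SIE} and for Gaussian fermions \cite{Ran}, but our interaction is unbounded. The two-way capacity of a given pure-loss channel \cite{PLOB} was recently determined at finite energy \cite{Pirandola,Falco,PS}, and we shall use that result.

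Here the channel is not given. We optimize the time dependence of the couplings and of the optical network, together with arbitrary linear or nonlinear control of the microwave hardware. The main step is to show that every such protocol can be simulated by pure-loss channels whose parameters obey two sum rules. The remaining optimization has a closed solution, Eq.~(\ref{eq:main}), which an explicit pulse attains.

The plan is the following. Section~\ref{sec:model} defines the model and the protocols. Section~\ref{sec:results} treats a single ensemble, several ensembles, and the case in which only the two-level atom is controlled. Section~\ref{sec:exp} discusses an implementation, and Sec.~\ref{sec:concl} concludes. The scalar inequalities are proved in two appendices.

\section{$\Delta$-type Atomic Ensembles as a Controlled Interface}\label{sec:model}

\subsection{Model Hamiltonian}

Eliminating the quasi-spin waves of $M$ strongly driven ensembles as in Ref.~\cite{source} gives, in a rotating frame and with $\hbar=1$,
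\begin{eqnarray}
H&=&H_0+g(\sigma b^\dag+\sigma^\dag b)\nonumber\\
&&+i\sum_{m=1}^M J_m(a_m^\dag b-b^\dag a_m).\label{eq:H}
\end{eqnarray}
Here $\sigma=\ket{g}\bra{e}$ belongs to the two-level atom, $b$ to the microwave cavity and $a_m$ to the optical mode of ensemble $m$. The term $H_0$ contains detunings and classical drives. The cavity and the atom lose energy to unobserved vacuum baths at rates $\kappa$ and $\gamma$. Couplings, detunings and drives may depend on time.

\subsection{Admissible protocols and their rate}

We divide the system into the hardware and a passive network. Until Sec.~\ref{sec:atom}, the hardware consists of the cavity, the atom and any quantum memory. It may undergo arbitrary operations, arbitrarily fast, including measurement and feedback. It cannot recover the photons lost at rate $\kappa$.

The network contains the optical modes and any number of auxiliary modes. It allows time dependent beam splitters, phase shifts and classical drives, of any speed and strength. It touches the hardware only through the operator $L=b$, with total strength $J(t)=[\sum_mJ_m(t)^2]^{1/2}$.

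A protocol consists of finitely many rounds, which may have any lengths. In each round the network starts in vacuum and interacts with the hardware. It then hands finitely many modes to a receiver, and the others are discarded. The lengths and the network settings are fixed in advance. Hardware and receiver start unentangled. Between rounds, and after the last one, they may use any local operations and two-way classical communication (LOCC).

With $T$ the total duration of the rounds, we impose
\begin{equation}
\frac1T\int_0^T\! J(t)^2dt\le J^2,\quad
\frac1T\int_0^T\!\langle L^\dag L\rangle\, dt\le\nb,\label{eq:budget}
\end{equation}
where expectations are averaged over all measurement outcomes. The capacity $Q$ is the supremum of the rates $(\log_2d)/T$ at which maximally entangled states of rank $d$ can be produced, with error vanishing as $T\to\infty$. By teleportation, $Q$ is also the highest rate at which unknown qubits can be mapped from the hardware to the receiver.

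\subsection{Linear response of the radiation modes}

Consider one round. We represent all hardware operations by unitaries on a larger space, and we count optical loss reservoirs as network modes. Let $\Psi$ be the purified initial state of everything, including the receiver. The Heisenberg operators of the network obey
\begin{equation}
i\dot{\bm a}=W(t)\bm a+\bm u(t)L(t)+\bm E(t),
\end{equation}
with $W$ Hermitian, $\|\bm u(t)\|=J(t)$ and $\bm E$ a classical drive. The propagator of $W$ is unitary. The delivered modes $f_j$ therefore satisfy, at the end of the round,
\begin{gather}
\tilde f_j\equiv f_j-\alpha_j=\nu_j+\int k_j(t)L(t)\,dt,\label{eq:response}\\
\sum_j|k_j(t)|^2\le J(t)^2.\label{eq:kbound}
\end{gather}
The $\alpha_j$ are numbers, and the $\nu_j$ are canonical annihilation operators with $\nu_j\Psi=0$. Similarly, the field lost from the cavity is \cite{GC}
\begin{equation}
e(t)=e_{\rm in}(t)+\sqrt\kappa\,L(t),\qquad e_{\rm in}(t)\Psi=0.\label{eq:out}
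\end{equation}
These relations are exact. All back action, nonlinearity and control are contained in $L(t)$, which we shall not need to compute.

\section{Results and Discussions}\label{sec:results}

We write
\begin{eqnarray}
h(x)&=&(x+1)\log_2(x+1)-x\log_2x,\\
q(\zeta)&=&h(1+\zeta)-h(\zeta),
\end{eqnarray}
and denote the binary entropy by $h_2$.

The upper bounds use the following known result. Two initially unentangled parties use pure-loss channels of transmissivities $\eta_j$, with mean input photon numbers $n_j$, interleaved with LOCC. If they reach fidelity $1-\epsilon\ge1/2$ with a maximally entangled state of rank $d\geq2$, then
\begin{multline}
(1-\epsilon)\log_2d-h_2(\epsilon)\\
\le\sum_j\left[h(n_j)-h\big((1-\eta_j)n_j\big)\right].\label{eq:known}
\end{multline}
This is Corollary 4.2 of Ref.~\cite{Falco}, summed over the channel uses and combined with its Lemma 5.1; see also Refs.~\cite{Pirandola,PS}.

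The lower bounds use the hashing inequality in the reverse direction \cite{DW,RCI}. From copies of a finite dimensional state of systems $X$ and $a$, LOCC distills $S(X)-S(Xa)$ ebits per copy, where $S$ is the von Neumann entropy.

\subsection{Single Atomic Ensemble}

Our main result is that, for all $J,\nb>0$ and $\kappa\ge0$,
\begin{equation}
\boxed{\;Q=J\sqrt{\nb}\;q(\zeta),\qquad\zeta=\frac{\kappa\sqrt{\nb}}{J}.\;}\label{eq:main}
\end{equation}
We first show that no protocol does better, and then give one that attains this rate.

\subsubsection{Upper bound}

In each round, a unitary mixing of the delivered modes diagonalizes the matrix $\int k_jk_l^*\,dt$. This is a temporal version of the decomposition into communication modes \cite{Miller}. We may thus take $k_j=\sqrt{\mu_j}\,\varphi_j$ with orthonormal functions $\varphi_j$. Modes with $\mu_j=0$ are in fixed coherent states and can be dropped. Define
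\begin{equation}
\xi_j=\int\varphi_j(t)L(t)\Psi\,dt,\qquad w_j=\|\xi_j\|^2 .
\end{equation}
Equation~(\ref{eq:kbound}) and Bessel's inequality, summed over all rounds, give the two sum rules
\begin{equation}
\sum_j\mu_j\le J^2T,\qquad\sum_jw_j\le\nb T.\label{eq:sumrules}
\end{equation}

We now pair each delivered mode with the bath mode $e_j=\int\varphi_j(t)e(t)\,dt$. The $e_j$ are independent canonical modes, because the $\varphi_j$ are orthonormal. By Eqs.~(\ref{eq:response}) and (\ref{eq:out}),
\begin{equation}
\tilde f_j\Psi=\sqrt{\mu_j}\,\xi_j,\qquad e_j\Psi=\sqrt\kappa\,\xi_j.
\end{equation}
Set $\eta_j=\mu_j/(\mu_j+\kappa)$ and introduce
\begin{eqnarray}
c_j&=&\sqrt{\eta_j}\,\tilde f_j+\sqrt{1-\eta_j}\,e_j,\\
v_j&=&\sqrt{1-\eta_j}\,\tilde f_j-\sqrt{\eta_j}\,e_j .
\end{eqnarray}
Then $v_j\Psi=0$. Each $v_j$ is thus in vacuum and uncorrelated with everything else. Moreover,
\begin{gather}
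\tilde f_j=\sqrt{\eta_j}\,c_j+\sqrt{1-\eta_j}\,v_j,\label{eq:pureloss}\\
\langle c_j^\dag c_j\rangle=(\mu_j+\kappa)w_j.
\end{gather}

Equation~(\ref{eq:pureloss}) describes a pure-loss channel. The sender could simulate the whole round locally, baths included, and send each $c_j$ through a channel of transmissivity $\eta_j$. After the receiver adds the displacements $\alpha_j$, hardware and receiver share exactly the state of the original protocol. Equation~(\ref{eq:known}) therefore applies, and its right side is
\begin{equation}
{\cal E}=\sum_j\left[h(\mu_jw_j+\kappa w_j)-h(\kappa w_j)\right].\label{eq:E}
\end{equation}

Appendix~\ref{app:ineq} proves two facts. The first is
\begin{equation}
h(r^2+\zeta r)-h(\zeta r)\le r\,q(\zeta)\quad(r,\zeta\ge0),\label{eq:one}
\end{equation}
with equality at $r=1$. The second is that
\begin{equation}
F(\mu,w)=\sqrt{\mu w}\;q\big(\kappa\sqrt{w/\mu}\big)
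\end{equation}
is superadditive and nondecreasing in both arguments.

Taking $r=\sqrt{\mu_jw_j}$ and $\zeta=\kappa\sqrt{w_j/\mu_j}$ in Eq.~(\ref{eq:one}) bounds the $j$th term of ${\cal E}$ by $F(\mu_j,w_j)$. The sum rules then give
\begin{equation}
{\cal E}\le F(J^2T,\nb T)=TJ\sqrt{\nb}\;q(\kappa\sqrt{\nb}/J).
\end{equation}
Dividing Eq.~(\ref{eq:known}) by $T$ and letting $\epsilon\to0$ proves the upper bound in Eq.~(\ref{eq:main}).

The bound survives atomic decoherence and thermal microwave noise, which can be counted as hardware operations. It also survives optical losses, which are part of the network.

\subsubsection{Optimal protocol}\label{sec:protocol}

Choose finitely many complex numbers $z_x$ and probabilities $P_x$ with $\sum_xP_x|z_x|^2<1$. The hardware prepares a register $X$ in the state $\sum_x\sqrt{P_x}\ket{x}$. Controlled by $x$, it puts the cavity in the coherent state $\ket{\sqrt{\nb}z_x}$. With the atom decoupled and $J$ constant and resonant, it then applies the controlled drive $i(E_xb^\dag-E_x^*b)$, where
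\begin{equation}
E_x(t)=\sqrt{\nb}\,z_x\,(J^2t+\kappa/2).
\end{equation}

For each $x$ all fields remain coherent. Their amplitudes obey $\dot\alpha=J\beta$ and $\dot\beta=-J\alpha-\kappa\beta/2+E_x$, so that
\begin{equation}
\beta=\sqrt{\nb}\,z_x,\qquad\alpha=J\sqrt{\nb}\,t\,z_x.
\end{equation}
The drive thus replaces what leaves the cavity, and Eq.~(\ref{eq:budget}) holds. At time $\tau=r/(J\sqrt{\nb})$ the optical mode is delivered and the cavity is displaced back to vacuum. Up to phases that the hardware removes, the state is
\begin{equation}
\sum_x\sqrt{P_x}\,\ket{x}_X\ket{rz_x}_a\ket{\sqrt{\zeta r}\,z_x}_e,\label{eq:pulse}
\end{equation}
where $e$ is one bath mode and we used $\kappa\nb\tau=\zeta r$.

This state is pure and has finite dimensional support. Let $S_\lambda$ be the entropy of $\sum_xP_x\ket{\sqrt\lambda z_x}\bra{\sqrt\lambda z_x}$. A beam splitter merges $a$ and $e$ into one mode, so
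\begin{equation}
S(X)-S(Xa)=S(ae)-S(e)=S_{r^2+\zeta r}-S_{\zeta r}.
\end{equation}

Now let the distribution of $z_x$ converge weakly to the complex Gaussian of unit variance. The mixtures converge to thermal states. Entropy is continuous at bounded mean photon number \cite{Wehrl}, so $S_\lambda\to h(\lambda)$. Repeating the pulse and hashing therefore achieves every rate below
\begin{equation}
J\sqrt{\nb}\;\frac{h(r^2+\zeta r)-h(\zeta r)}{r}.\label{eq:rate}
\end{equation}
The choice $r=1$ completes the proof of Eq.~(\ref{eq:main}).

\subsubsection{Limiting cases and optical loss}

The best pulse lasts $1/(J\sqrt{\nb})$ and carries one optical photon on average, for every $\kappa$. Modulating $J(t)$ at fixed mean square brings no advantage. The two limits of Eq.~(\ref{eq:main}) are
\begin{equation}
Q\big|_{\kappa=0}=2J\sqrt{\nb},\qquad
\lim_{\nb\to\infty}Q=\frac{J^2}{\kappa\ln2}.\label{eq:limits}
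\end{equation}
The lossless rate exceeds the infinite energy rate of the static two-mode design of Ref.~\cite{WLJ} once $\nb>2.1$. It exceeds their long chain value once $\nb>6.25$. With local control, the coupling alone therefore sets no limit on the rate, whereas coupling and loss together do.

Suppose next that the delivered light has transmission $\eta$. The upper bound then holds with $\eta\eta_j$ in place of $\eta_j$, and in the protocol the bath gains $(1-\eta)r^2$ photons. Both arguments lead to the function
\begin{equation}
J\sqrt{\nb}\,\sup_{r>0}\frac{h(r^2+\zeta r)-h\big((1-\eta)r^2+\zeta r\big)}{r},\label{eq:eta}
\end{equation}
which is homogeneous of degree one in $(J^2,\nb)$. The capacity $Q_\eta$ is its least concave majorant in these variables. Indeed, the majorant is superadditive and so bounds the sum over modes, while time sharing between pulses attains it.

For $\kappa=0$, Eq.~(\ref{eq:eta}) is already concave and equals $Q_\eta$. In general, concavity of $h$ gives $Q_\eta\le\eta Q$. Together with the choice $r=1$, this shows that $Q_\eta\to\eta J^2/(\kappa\ln2)$ as $\nb\to\infty$.

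\subsection{Two and More Atomic Ensembles}

If $M$ ensembles feed one receiver, Eq.~(\ref{eq:main}) holds with $J^2=\sum_mJ_m^2$. We now let each of $M\ge2$ ensembles feed its own network and its own receiver, with mean square coupling at most $J_m^2$. The target is the genuinely $M$-partite entangled Greenberger-Horne-Zeilinger (GHZ) state $d^{-1/2}\sum_{l=1}^d\ket{l}^{\otimes M}$. For $\kappa=0$, the highest rate $(\log_2d)/T$ is
\begin{equation}
Q_{\rm GHZ}=2\sqrt{\nb}\,\min_mJ_m.\label{eq:ghz}
\end{equation}
For $M=2$ this is the ultimate rate of the distant optical entanglement studied in Ref.~\cite{source}.

For the upper bound, count everything except receiver $m$ and its network as hardware. Across this cut the target is a maximally entangled state of rank $d$. Equation~(\ref{eq:main}) therefore limits the rate to $2J_m\sqrt{\nb}$ for each $m$.

To attain the bound we decode a classical code coherently, as in Refs.~\cite{Harrow,Yard}. Reduce all couplings to $J_*=\min_mJ_m$ and use the pulse of Sec.~\ref{sec:protocol} with $E_x=\sqrt{\nb}z_xMJ_*^2t$. After time $1/(J_*\sqrt{\nb})$, every receiver holds $\ket{z_x}$.

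For any $R<S_1$, any $\epsilon>0$ and large $n$, the pure-state coding theorem \cite{Hausladen} provides $d\ge2^{nR}$ codewords of $n$ pulses each, with states $\ket{Z_l}$, and a measurement $\{\Lambda_l\}$ such that $\bra{Z_l}\Lambda_l\ket{Z_l}\ge1-\epsilon$. The words can be chosen typical for $P$, so that Eq.~(\ref{eq:budget}) holds. The hardware prepares
\begin{equation}
d^{-1/2}\sum_l\ket{l}\ket{Z_l}^{\otimes M}.
\end{equation}

Each receiver applies the isometry $\sum_l\sqrt{\Lambda_l}\otimes\ket{l}$. Since $\sqrt{\Lambda_l}\ge\Lambda_l$, the result has overlap at least $(1-\epsilon)^M$ with $d^{-1/2}\sum_l\ket{l}(\ket{Z_l}\ket{l})^{\otimes M}$. Each receiver then returns $\ket{Z_l}$ to vacuum by displacements controlled by $l$. Finally the hardware measures its register in the Fourier basis, and one receiver corrects the resulting phase. Since $S_1\to h(1)=2$, Eq.~(\ref{eq:ghz}) follows.

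For equal couplings $J_*$ this rate is independent of $M$. Sharing separate Bell pairs between the hardware and each receiver is slower by at least a factor $\sqrt M$, because Eq.~(\ref{eq:main}) limits their total rate to $2J_*\sqrt{M\nb}$.

\subsection{Control of the Two-Level Atom Alone}\label{sec:atom}

In Eq.~(\ref{eq:H}) the atom is the only nonlinear element. We therefore consider a second division, in which the hardware is the atom with its memory and the cavity belongs to the passive network. Now $L=\sigma$, and $J,\kappa,\nb$ are replaced by $g,\gamma$ and the mean excited state population $p$. We shall prove that the capacity obeys
\begin{equation}
Q_\sigma\le\min\left\{g\sqrt p\;q(\zeta),\ 1.87\,g\right\},\quad\zeta=\frac{\gamma\sqrt p}{g},\label{eq:atomupper}
\end{equation}
for any number of ensembles and any strength of the drives.

If the cavity is lossless and $J$ is unrestricted, we also obtain
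\begin{gather}
\frac{Q_\sigma}{g\sqrt p}\to q(\zeta)\quad(p\to0,\ \zeta\ \text{fixed}),\label{eq:weak}\\
\frac{\gamma Q_\sigma}{g^2}\to\frac1{\ln2}\quad(g/\gamma\to0,\ p\ \text{unrestricted}),\label{eq:bad}\\
Q_\sigma>1.55\,g\quad(\gamma=0,\ p\ \text{unrestricted}).\label{eq:strong}
\end{gather}

\subsubsection{Upper bounds}

The proof of the upper bound in Eq.~(\ref{eq:main}) used no commutation rule for $L$. It therefore gives the first entry of Eq.~(\ref{eq:atomupper}).

For the second entry, choose the delivered modes of a round so that $\langle\tilde f_j^\dag\tilde f_l\rangle=\lambda_j\delta_{jl}$. The vectors $\tilde f_j\Psi$ are then orthogonal, with norms $\sqrt{\lambda_j}$. Let $\psi_j$ be the normalized nonzero ones, and let $p_e(t)=\langle\sigma^\dag\sigma\rangle$. Equations~(\ref{eq:response}) and (\ref{eq:kbound}), with the Cauchy-Schwarz and Bessel inequalities, give
\begin{eqnarray}
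\sum_j\sqrt{\lambda_j}&=&\int\sum_jk_j(t)\langle\psi_j|\sigma(t)\Psi\rangle\,dt\nonumber\\
&\le&\int|g(t)|\sqrt{p_e(t)}\,dt.\label{eq:root1}
\end{eqnarray}
The vectors $\tilde f_j^\dag\Psi$ are also orthogonal, with norms $\sqrt{1+\lambda_j}$, while $\|\nu_j^\dag\Psi\|=1$. The same argument applied to the adjoint of Eq.~(\ref{eq:response}) gives
\begin{equation}
\sum_j\big(\sqrt{1+\lambda_j}-1\big)\le\int|g(t)|\sqrt{1-p_e(t)}\,dt.\label{eq:root2}
\end{equation}

Appendix~\ref{app:major} shows that
\begin{equation}
h(\lambda)\le C_1\sqrt\lambda+C_2\big(\sqrt{1+\lambda}-1\big)\label{eq:major}
\end{equation}
for positive constants with $(C_1^2+C_2^2)^{1/2}<1.87$. Combining the last three inequalities and summing over rounds,
\begin{equation}
\sum_jh(\lambda_j)\le1.87\int_0^T|g(t)|\,dt\le1.87\,gT.
\end{equation}
Equation~(\ref{eq:known}), with $\eta_j=1$ and $n_j=\lambda_j$, completes the proof of Eq.~(\ref{eq:atomupper}).

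\subsubsection{Protocols}

For Eq.~(\ref{eq:weak}) we imitate the pulse of Sec.~\ref{sec:protocol}. Fix $\{z_x,P_x\}$. For small $p$, choose atomic states $\chi_x=U_x\ket{g}$ with $\bra{\chi_x}\sigma\ket{\chi_x}=\sqrt p\,z_x$ and excited populations $p_x=p|z_x|^2[1+O(p)]$. The hardware prepares $\chi_x$, controlled by $x$. After each interval $\delta t$ it applies the controlled $U_x^\dag$, resets the atom to $\ket{g}$, and applies the controlled $U_x$.

Expand one such step to first order in $\delta t$. With a suitable phase of $b$, the state $\rho$ of register and cavity has the generator
\begin{equation}
\dot\rho=g\sqrt p\,[Zb^\dag-Z^\dag b,\rho]+\gamma p\,{\cal D}[Z]\rho+\gamma{\cal D}[Y]\rho.\label{eq:zeno}
\end{equation}
Here ${\cal D}[O]\rho=O\rho O^\dag-\{O^\dag O,\rho\}/2$. The operators $Z$ and $Y$ are diagonal in $x$, with entries $z_x$ and $y_x=\bra{e}U_x^\dag\sigma\ket{\chi_x}$, and $|y_x|=p_x$.

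The expansion holds on the span of the coherent-state operators $\ket{x,\beta}\bra{x',\beta'}$. This span is dense and invariant under Eq.~(\ref{eq:zeno}). Chernoff's product formula \cite{Chernoff} therefore gives convergence in trace norm as $\delta t\to0$. Within a step, $|\dot p_e|\le\gamma+2g\langle b^\dag b\rangle^{1/2}\le\gamma+2g^2t$ by Eq.~(\ref{eq:root1}). The mean population thus tends to $\sum_xP_xp_x$, which is below $p$ for small $p$.

The three terms of Eq.~(\ref{eq:zeno}) commute. At $\tau=1/(g\sqrt p)$, the first two produce the register-field state of Eq.~(\ref{eq:pulse}) with $r=1$. The third multiplies each block $(x,x')$ by $1+O(\gamma\tau p^2)=1+O(\zeta p)$, which tends to one.

The cavity is then swapped into the optical mode, in a time $\pi/(2J)$ that can be made negligible. The receiver projects onto the finite span of the $\ket{z_x}$, where all entropies are continuous. Hashing gives Eq.~(\ref{eq:weak}) when we take $\delta t\to0$, then $p\to0$, and finally the Gaussian limit of $z_x$.

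For Eq.~(\ref{eq:bad}), write $g\sqrt p\,q(\zeta)=(g^2/\gamma)\,\zeta q(\zeta)$. The function $\zeta q(\zeta)$ increases to $1/\ln2$ (Appendix~\ref{app:ineq}), which gives the upper bound. For the lower bound, apply Eq.~(\ref{eq:weak}) with $p=(\zeta g/\gamma)^2$ and afterwards let $\zeta\to\infty$.

For Eq.~(\ref{eq:strong}), let an excited atom interact with the empty cavity until $gt=\arctan(1/2)$. The resulting state has Schmidt weights $4/5$ and $1/5$. Storing the atomic state, delivering the field and repeating gives the rate $g\,h_2(1/5)/\arctan(1/2)\approx1.557g$. A complete resonant swap of one qubit gives only $2g/\pi\approx0.64g$.

\section{Proposal of Experimental Implementation}\label{sec:exp}

The optimal pulse can be generated without the register and the controlled drives. It suffices to have a second microwave mode $m$ and a parametric pump $i\chi(t)(b^\dag m^\dag-bm)$. Prepare $b$ and $m$ in a two-mode squeezed vacuum with $\nb$ photons each. The Heisenberg operators $a$, $b$ and $m^\dag$ then map $\Psi$ to multiples $A$, $B$ and $C$ of a single unit vector, and
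\begin{equation}
\dot A=JB,\quad\dot B=-JA-\tfrac{\kappa}{2}B+\chi C,\quad\dot C=\chi B.
\end{equation}
The pump
\begin{equation}
\chi(t)=\frac{\sqrt{\nb}\,(J^2t+\kappa/2)}{\sqrt{1+\nb+\kappa\nb t+J^2\nb t^2}}
\end{equation}
keeps $B=\sqrt{\nb}$ and gives $A=J\sqrt{\nb}\,t$. The optical mode and the bath end in the same state as in the Gaussian limit of Eq.~(\ref{eq:pulse}). The hardware holds its purification, so the rate is again Eq.~(\ref{eq:rate}).

For Nitrogen-Vacancy ensembles in a coplanar resonator, Ref.~\cite{source} uses $J/2\pi=1$~MHz and $\kappa/2\pi=0.4$~MHz. Equation~(\ref{eq:main}) then gives $Q\approx1.1\times10^6$~s$^{-1}$ at $\nb=0.01$ and $Q\approx7.2\times10^6$~s$^{-1}$ at $\nb=1$. The ceiling at unlimited energy is $2.3\times10^7$~s$^{-1}$.

The optical mode may also decay during the pulse, at a rate $\kappa_a$. The upper bound is unaffected. If the drive is adjusted to keep the cavity amplitude fixed, the calculation of Sec.~\ref{sec:protocol} gives the rate $[h(r(\tau)^2+\lambda_e)-h(\lambda_e)]/\tau$, where
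\begin{eqnarray}
r(t)&=&\frac{2J\sqrt{\nb}}{\kappa_a}\big(1-e^{-\kappa_at/2}\big),\\
\lambda_e&=&\kappa\nb\tau+\kappa_a\int_0^\tau r(t)^2dt.
\end{eqnarray}
Take $\kappa_a=\kappa$ as in Ref.~\cite{source}, with $\nb=1$ and $\tau=1/J$. The rate is then $0.90J$, against the upper bound $1.14J$.

These rates presuppose ideal storage and distillation, and switching that is fast compared with the pulse. The effective Hamiltonian also requires the switching to be slow compared with the drive of the ensemble. Without that elimination, the bosonic quasi-spin waves are further passive modes. The upper bound then holds with $J$ replaced by the collective magnetic coupling.

\section{Conclusion}\label{sec:concl}

We have found the exact rate, Eq.~(\ref{eq:main}), at which a lossy microwave cavity can pass quantum information to passive optics through $\Delta$-type ensembles. For a lossless cavity we have also found the exact rate of GHZ distribution to any number of receivers. When only the two-level atom is controlled, the rate is determined asymptotically at weak excitation and at weak coupling. The upper bound uses only the linearity of the network and the form of the loss, so it applies to other beam-splitter transducers and emitters as well.

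Three questions remain open. For a lossless atom with unrestricted excitation, we have only located the capacity between $1.55g$ and $1.87g$. With unavoidable optical decay during the pulse, our bounds do not coincide. Finally, our protocols let the hardware react to the receiver only between rounds, and we have not shown that feedback within a round is useless.

\appendix

\section{Optimal pulse and superadditivity}\label{app:ineq}

Since $h'(x)\ln2=\int_0^1dv/(x+v)$, we have
\begin{equation}
[h(x+y)-h(y)]\ln2=\int_0^x\!du\int_0^1\!\frac{dv}{y+u+v}.
\end{equation}
Put $x=r^2$ and $y=\zeta r$, rescale $u$ and $v$ by $r$, and use $1/c=\int_0^\infty e^{-cs}ds$. This gives
\begin{multline}
\frac{\ln2}{r}\left[h(r^2+\zeta r)-h(\zeta r)\right]\\
=\int_0^\infty\frac{e^{-\zeta s}}{s^2}\,(1-e^{-sr})(1-e^{-s/r})\,ds.
\end{multline}
The function $\ln(1-e^{-s})$ is concave in $\ln s$, because its derivative with respect to $\ln s$ is $s/(e^s-1)$, which decreases. Hence
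\begin{equation}
(1-e^{-sr})(1-e^{-s/r})\le(1-e^{-s})^2 .
\end{equation}
The integral is therefore largest at $r=1$, which proves Eq.~(\ref{eq:one}).

Next let $G(\zeta)=\zeta q(\zeta)$ and $\theta(x)=xh'(x)$. Using $h(x)=\theta(x)+\log_2(1+x)$, we find
\begin{equation}
G'(\zeta)=2\,[\theta(1+\zeta)-\theta(\zeta)].
\end{equation}
The function $\theta(x)=x\log_2(1+1/x)$ is increasing. It is also concave, since $\theta''(x)\ln2=-1/[x(1+x)^2]$. Thus $G$ is increasing and concave. Its limit is $1/\ln2$, because $h'(1+\zeta)\le q(\zeta)\le h'(\zeta)$.

It follows that $G(\kappa\sqrt z)$ is concave in $z$. For $\kappa>0$,
\begin{equation}
F(\mu,w)=\frac{\mu}{\kappa}\,G\big(\kappa\sqrt{w/\mu}\big)
\end{equation}
is the perspective of a concave function, and so is jointly concave. For $\kappa=0$, $F=2\sqrt{\mu w}$ is concave as well. A concave function that is homogeneous of degree one is superadditive. Since $F\ge0$, it is also nondecreasing.

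\section{Majorant of the thermal entropy}\label{app:major}

Let $\phi(\lambda)$ be the right side of Eq.~(\ref{eq:major}) minus the left side. Fix $C_1$ and $C_2$ by the linear conditions $\phi(2/3)=\phi'(2/3)=0$. They give $C_1\approx1.7538$ and $C_2\approx0.6403$, so that $(C_1^2+C_2^2)^{1/2}\approx1.867$.

With $x=\sqrt{\lambda/(1+\lambda)}$ and $s=\ln(1/x)$,
\begin{equation}
2\sqrt\lambda\,\phi'(\lambda)=C_1+C_2x-\frac{4y(x)}{\ln2},\quad y=\frac{xs}{\sqrt{1-x^2}}.\label{eq:phiprime}
\end{equation}
Differentiation gives
\begin{equation}
y'=\frac{s-1+x^2}{(1-x^2)^{3/2}},\qquad
y''=\frac{x\,(3s-2\sinh2s)}{(1-x^2)^{5/2}}<0.
\end{equation}
The quantity $2\sqrt\lambda\,\phi'$ is therefore strictly convex in $x$, and it is positive at $x=0$. It vanishes at $x^2=2/5$, where $y'<0$ and its slope is thus positive.

Consequently $\phi'$ is first positive, then negative, and positive again for $\lambda>2/3$. The minimum of $\phi$ lies at $\lambda=0$ or $\lambda=2/3$, and $\phi$ vanishes at both points. This proves Eq.~(\ref{eq:major}).

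\begin{thebibliography}{99}

\bibitem{Lauk} N.~Lauk {\em et al.}, Quantum Sci. Technol. {\bf 5}, 020501 (2020).

\bibitem{source} \"O.~E. M\"ustecapl{\i}o\u{g}lu, arXiv:1007.4867 (2010).

\bibitem{cyclic} Y.~Li, L.~Zheng, Y.-X. Liu, and C.~P. Sun, Phys. Rev. A {\bf 73}, 043805 (2006).

\bibitem{Williamson} L.~A. Williamson, Y.-H. Chen, and J.~J. Longdell, Phys. Rev. Lett. {\bf 113}, 203601 (2014).

\bibitem{Blum} S.~Blum {\em et al.}, arXiv:1501.05860 (2015).

\bibitem{Rochman} J.~Rochman, T.~Xie, J.~G. Bartholomew, K.~C. Schwab, and A.~Faraon, Nat. Commun. {\bf 14}, 1153 (2023).

\bibitem{WLJ} C.-H. Wang, F.~Li, and L.~Jiang, Nat. Commun. {\bf 13}, 6698 (2022); arXiv:2203.00012, whose normalization we quote.

\bibitem{Gandotra} A.~Gandotra, Z.~Wang, A.~A. Clerk, and L.~Jiang, arXiv:2502.08831 (2025).

\bibitem{Urmey} M.~D. Urmey {\em et al.}, arXiv:2507.09873 (2025).

\bibitem{Zhong} C.~Zhong, X.~Han, and L.~Jiang, arXiv:2202.04601 (2022).

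\bibitem{Shi} H.~Shi and Q.~Zhuang, arXiv:2404.09441 (2024).

\bibitem{Dur} W.~D\"ur, G.~Vidal, J.~I. Cirac, N.~Linden, and S.~Popescu, Phys. Rev. Lett. {\bf 87}, 137901 (2001).

\bibitem{SIE} K.~Van Acoleyen, M.~Mari\"en, and F.~Verstraete, Phys. Rev. Lett. {\bf 111}, 170501 (2013).

\bibitem{Ran} S.-J. Ran, arXiv:2608.19020 (2026).

\bibitem{PLOB} S.~Pirandola, R.~Laurenza, C.~Ottaviani, and L.~Banchi, Nat. Commun. {\bf 8}, 15043 (2017).

\bibitem{Pirandola} S.~Pirandola, arXiv:2610.06832 (2026).

\bibitem{Falco} A.~Falco, F.~A. Mele, L.~Lami, and V.~Giovannetti, arXiv:2610.12365 (2026).

\bibitem{PS} S.~Pirandola and G.~Spedalieri, arXiv:2610.18731 (2026).

\bibitem{GC} C.~W. Gardiner and M.~J. Collett, Phys. Rev. A {\bf 31}, 3761 (1985).

\bibitem{DW} I.~Devetak and A.~Winter, Proc. R. Soc. A {\bf 461}, 207 (2005).

\bibitem{RCI} R.~Garc\'{\i}a-Patr\'on, S.~Pirandola, S.~Lloyd, and J.~H. Shapiro, Phys. Rev. Lett. {\bf 102}, 210501 (2009).

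\bibitem{Miller} D.~A.~B. Miller, Appl. Opt. {\bf 39}, 1681 (2000).

\bibitem{Wehrl} A.~Wehrl, Rev. Mod. Phys. {\bf 50}, 221 (1978).

\bibitem{Harrow} A.~Harrow, Phys. Rev. Lett. {\bf 92}, 097902 (2004).

\bibitem{Yard} J.~Yard, P.~Hayden, and I.~Devetak, arXiv:quant-ph/0603098 (2006).

\bibitem{Hausladen} P.~Hausladen, R.~Jozsa, B.~Schumacher, M.~Westmoreland, and W.~K. Wootters, Phys. Rev. A {\bf 54}, 1869 (1996).

\bibitem{Chernoff} P.~R. Chernoff, J. Funct. Anal. {\bf 2}, 238 (1968).

\end{thebibliography}

\end{document}
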